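\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fS}{{\mathfrak S}}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[The equivariant Zariski problem]{The equivariant Zariski problem for abelian groups and groups of even order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every nontrivial finite group that is abelian or has even order admits a stably linearizable, nonlinearizable action on a rational variety.
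\end{abstract}

\maketitle

\section{Introduction}
\label{sec.intro}

This paper compares the birational and the stable birational classification of actions of finite groups on rational varieties, over $\C$. A faithful action of a finite group $G$ on a rational variety $X$ of dimension $n$ gives an embedding
$$
G\hookrightarrow \Cr_n
$$
into the Cremona group, up to conjugation. The action is \emph{linearizable} if $X$ is equivariantly birational to $\bP(U)$, for a representation $U$ of $G$. It is \emph{stably linearizable} if this holds for some $X\times\bP^r$, with trivial action on the second factor.

The classical Zariski problem asks whether stably rational varieties are rational. Counterexamples were found by Beauville, Colliot-Th\'el\`ene, Sansuc, and Swinnerton-Dyer \cite{BCSS}. Popov deduced from these that Cremona groups contain stably linearizable, nonlinearizable tori \cite{Pop}. We consider the version for finite groups, cf.\ \cite{BP}, \cite{Pr2}:

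\medskip
\noindent
{\bf Problem:}
{\it Which finite groups have a stably linearizable, nonlinearizable action on a rational variety? In particular, is every stably linearizable element of finite order in $\Cr_n$ linearizable?}

\medskip

Such actions are known for particular groups, e.g., for $C_2\times\fS_3$ \cite{Isk}, \cite{LPR}, for $\fS_4$ \cite{HT}, and for $C_3\rtimes C_4$ \cite{TZ}; further examples are collected in \cite{KT-notions}. In all examples known to us the group is nonabelian. For cyclic groups, the results in dimension $2$ point in the opposite direction: a stably linearizable element of prime order in $\Cr_2$ is linearizable, by a theorem of Bogomolov and Prokhorov \cite{BP}, and every element of odd order $>15$ is linearizable \cite{Bl}.

There is an intermediate notion: an action is \emph{coarsely linearizable} if all of its twists by $G$-torsors over extension fields are rational \cite{KT-notions}. The first action on a rational variety that is stably, but not coarsely, linearizable was obtained only recently, by Tschinkel and Zhang \cite{TZ}; this is the action of $C_3\rtimes C_4$ mentioned above.

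We prove the following:
\begin{itemize}
\item Every nontrivial finite group that is abelian or of even order has a stably linearizable, nonlinearizable action on a rational variety (Theorem~\ref{thm.main}). For groups of even order, the action is not even coarsely linearizable (Theorem~\ref{thm.even}).
\item For every $m\ge 2$ there is a stably linearizable, nonlinearizable element of order $m$ in $\Cr_n$, for some $n\le 5$ (Theorem~\ref{thm.main}). In particular, elements of large prime order in a fixed Cremona group need not be linearizable.
\item For even $m$ one may take $n=3$ (Theorem~\ref{thm.three}). Thus the theorem of Bogomolov and Prokhorov fails already in $\Cr_3$.
\end{itemize}
This settles the second question of the Problem, for every order. The first is settled, e.g., for all finite simple groups; we do not treat nonabelian groups of odd order.

The actions are built from the stably rational surfaces of \cite{BCSS} and \cite{SB}. To prove nonlinearizability we study loci with nontrivial stabilizer, on the variety or on a degeneration of it, as in the theory of equivariant Burnside invariants \cite{KPT}, \cite{BnG}.

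\section{Ruled varieties: generalities}
\label{sec.gen}

Varieties are irreducible and defined over $\C$, unless stated otherwise. We write $\sim$ for birationality and $\sim_G$ for $G$-equivariant birationality.

\subsection{Rulings}
\label{sect:rul}
A finitely generated field extension $F/K$ is \emph{ruled} if $F=E(u)$, with $K\subseteq E$ and $u$ transcendental over $E$. A variety is ruled if its function field is. We use two standard facts.
\begin{itemize}
\item[(R1)] A variety over an algebraically closed field, which becomes ruled over an extension field, is ruled. (Spread out and specialize.)
\item[(R2)] Let $B$ be a non-uniruled variety and $\C(B)\subseteq F$. If $F$ is ruled over $\C$, then it is ruled over $\C(B)$. (The curves of a ruling map to points of $B$.)
\end{itemize}
In particular, the product of a non-uniruled variety and a non-ruled variety is not ruled.

\subsection{Valuations}
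\label{sect:val}
Valuations may have any rank, and their residue fields have characteristic zero. Given a valuation $\nu$ of $F$ and a subfield $K$, we write $\kappa(K)$ for the residue field of the restriction of $\nu$ to $K$. Abhyankar's inequality states that
\begin{equation}
\label{eqn.abh}
\trdeg\big(\kappa(F)/\kappa(K)\big)+\dim_\Q \big(\nu(F^\times)/\nu(K^\times)\big)\otimes\Q\le \trdeg(F/K).
\end{equation}

\begin{theo}[Ohm \cite{Ohm}]
\label{thm.ohm}
Let $\nu$ be a valuation of $F=E(u)$. If $\kappa(F)$ is not algebraic over $\kappa(E)$, then $\kappa(F)=R(v)$, with $R$ finite over $\kappa(E)$ and $v$ transcendental over $R$.
\end{theo}

Together with \eqref{eqn.abh}, this gives:
\begin{itemize}
\item[(R3)] If $F/K$ is ruled and $\trdeg(\kappa(F)/\kappa(K))=\trdeg(F/K)$, then $\kappa(F)/\kappa(K)$ is ruled.
\end{itemize}
We also need an equivariant refinement: the specialized ruling has an invariant section.

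\begin{lemm}
\label{lem.section}
In Theorem~\ref{thm.ohm}, suppose that a finite group $A$ acts on $F$, preserving $E$, $u$, and $\nu$. Then $R$ is $A$-stable, and $R(v)$ has an $A$-invariant discrete valuation, trivial on $R$, with residue field $R$.
\end{lemm}

\begin{proof}
The field $R$ is the algebraic closure of $\kappa(E)$ in $\kappa(F)$, so it is $A$-stable. So is the set $\mathcal P\subset \kappa(F)$ of residues of polynomials $f\in E[u]$ with $\nu(f)\ge 0$.

Extend $\nu$ to $E^a(u)$, where $E^a$ is an algebraic closure of $E$. Then $R^a:=\kappa(E^a)$ is an algebraic closure of $R$. By \eqref{eqn.abh} and divisibility, $E^a(u)$ and $E^a$ have the same value group. Hence an element of value $0$ is a product of a constant and of powers of linear polynomials $(u-c)/d$, all of value $0$. One such linear polynomial must have a residue $s$ that is transcendental over $R^a$. Then $\nu$ is the Gauss valuation with respect to $(u-c)/d$, so that
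$$
\kappa(E^a(u))=R^a(s),\qquad \mathcal P\subseteq R^a[s].
$$
Let $f$ be the minimal polynomial of $c$ over $E$. We have $\nu(f^j/e)=0$ for some $j\ge 1$ and $e\in E^\times$. The residue of $f^j/e$ is a nonzero polynomial vanishing at $s=0$. Thus $\mathcal P\not\subseteq R$.

The inclusion $R^a(v)\subseteq R^a(s)$ gives a surjection $\bP^1_s\to\bP^1_v$ over $R^a$; let $o$ be the image of $s=\infty$. Every element of $\mathcal P\setminus R$, viewed as a function on $\bP^1_v$, has $o$ as its only pole. These functions are defined over $R$, so $o$ is an $R$-point. The valuation $\ord_o$ is determined by $R$ and $\mathcal P$, hence is $A$-invariant.
\end{proof}

\subsection{Specialization}
\label{sect:spec}
The next statement is a form of Matsusaka's theorem \cite[Thm.\ IV.1.6]{Kol}.

\begin{lemm}
\label{lem.mats}
Let $f$ be a nonconstant rational function on a normal variety $W$, with geometrically irreducible generic fiber. If $f$ has a simple zero along a non-ruled prime divisor $D$, then a very general fiber of $f$ is not ruled.
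\end{lemm}

\begin{proof}
Let $k\subset\C$ be a countable algebraically closed field over which $W$, $f$, and $D$ are defined. For $c\notin k$, the fiber over $c$ is the base change of the generic fiber by the embedding $k(f)\to\C$, $f\mapsto c$. If it is ruled, then by (R1) the generic fiber is ruled over a finite extension $K$ of $k(f)$. Extend $\ord_D$ to $K\cdot k(W)$. The completions of $k(W)$ and $K$ have the form $k(D)((f))$ and $k((f^{1/e}))$, so the residue field is still $k(D)$. By (R3), $D$ is ruled.
\end{proof}

\subsection{Stabilizers}
\label{sect:stab}

\begin{lemm}
\label{lem.divisor}
Let $G$ act faithfully on a smooth variety $X$ of dimension $\ge 2$. If some $g\ne 1$ fixes pointwise a non-ruled prime divisor $D$, then the action is not linearizable.
\end{lemm}

\begin{proof}
If $X\sim_G\bP(U)$, then the center of $\ord_D$ on $\bP(U)$ lies in the fixed locus of $g$. So it is a hyperplane or has codimension $\ge 2$. In both cases $D$ is ruled; in the second this is Abhyankar's lemma \cite[Thm.\ VI.1.2]{Kol}.
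\end{proof}

\begin{lemm}
\label{lem.rank}
Let $Z$ be a non-ruled variety and $p$ a prime. Let $A=\mu_p^r$ act on
$$
F=\C(Z)(z_1,\dots,z_r)
$$
by scaling the $z_i$. Suppose that $F=R(v)$, where $R\supseteq\C$ is $A$-stable and $v$ is transcendental over $R$. Then the action of $A$ on $R$ is not faithful.
\end{lemm}

\begin{proof}
Let $\nu$ be the lexicographic valuation in $z_1,\dots,z_r$, with value group $\Z^r$ and residue field $\C(Z)$. An eigenvector with character $\chi\in(\Z/p)^r$ is the product of a monomial and an element of $\C(Z)(z_1^p,\dots,z_r^p)$, so its value is congruent to $\chi$ modulo $p$. If $A$ acts faithfully on $R$, then every character occurs in $R$, and $\nu(R^\times)$ has rank $r$. By \eqref{eqn.abh},
$$
\trdeg(\kappa(R)/\C)\le (\dim Z+r-1)-r<\dim Z.
$$
Then $Z$ is ruled, by Theorem~\ref{thm.ohm}.
\end{proof}

\section{Constructing the actions}
\label{sec.constr}

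\subsection{A stably rational threefold}
\label{sect:Y}

\begin{theo}[\cite{BCSS}, \cite{SB}]
\label{thm.bcss}
Let $K\supset\C$ be a field and $P\in K[x]$ an irreducible cubic, whose discriminant $a$ is not a square. Let $S$ be the surface
$$
y^2-az^2=P(x).
$$
\begin{itemize}
\item[(i)] The variety $S\times\bP^2$ is rational over $K$.
\item[(ii)] For $K=\C(t)$ and suitable $P$, the field $K(S)$ is not rational over $\C$.
\end{itemize}
\end{theo}

In \cite{BCSS}, statement (i) is proved with $\bP^3$; the improvement to $\bP^2$ is due to Shepherd-Barron \cite{SB}. We fix $S$ as in (ii), and a smooth projective threefold
$$
t\colon Y\to\bP^1
$$
with generic fiber birational to $S$. Then $Y\times\bP^2$ is rational and $Y$ is not. Since unirational complex surfaces are rational, $Y$ is \emph{not ruled}. Groups always act trivially on $Y$.

As a first application, we have a finite analogue of Popov's examples of tori.

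\begin{prop}
\label{prop.noncyclic}
Let $G=\mu_{n_1}\times\dots\times\mu_{n_r}$, with $1<n_1\mid\dots\mid n_r$ and $r\ge 2$, act diagonally on $\A^r$. Then $X=Y\times\A^r$ is rational, and the action is stably linearizable and not linearizable.
\end{prop}

\begin{proof}
The first two assertions hold since $Y\times\bP^2$ is rational. Take a prime $p\mid n_1$ and $A=\mu_p^r\subseteq G$. If the action is linearizable, then $\C(X)=\C(x_1,\dots,x_{r+3})$, where the $x_i$ are eigenvectors for $A$. After reordering, the characters of $x_1,\dots,x_r$ form a basis of the character group of $A$. The subfield $R=\C(x_1,\dots,x_{r+2})$ contradicts Lemma~\ref{lem.rank}.
\end{proof}

\subsection{Fiber products}
\label{sect:fp}
Given a variety $V$ and a nonconstant rational function $h$ on $V$, we put
$$
X(V,h):=\{(v,y)\in V\times Y\mid h(v)=t(y)\},
$$
where $v$ ranges over the open set on which $h$ is defined and the fiber of $t$ over $h(v)$ is smooth. This is irreducible. Its function field is that of the base change of $S$ by $\C(t)\to\C(V)$, $t\mapsto h$. If $G$ acts on $V$ and fixes $h$, then it acts on $X(V,h)$.

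\begin{prop}
\label{prop.fp}
Let $V$ and $h$ be as above.
\begin{itemize}
\item[(i)] If $G$ acts faithfully on $V$, fixing $h$, and this action is linearizable, then the action on $X(V,h)$ is stably linearizable.
\item[(ii)] Suppose that $V$ is rational and that $\C(V)$ is purely transcendental of degree $2$ over a subfield $E\supseteq\C(h)$. Then $X(V,h)$ is rational.
\item[(iii)] Suppose that $h$ has a simple zero along a prime divisor $\Phi$ on a normal model of $V$, and that $\Phi\times Y$ is not ruled. Then $X(V,ch)$ is not ruled, for very general $c\in\C^\times$.
\end{itemize}
\end{prop}

\begin{proof}
The rationality construction of Theorem~\ref{thm.bcss}(i) is defined over $\C(h)\subseteq \C(V)^G$, so that
$$
X(V,h)\times\bP^2\sim_G V\times\bP^4.
$$
The right-hand side is linearizable, by the no-name lemma. This proves (i).

In (ii), the function field of $X(V,h)$ is that of $S_E\times\bP^2$. It is purely transcendental of degree $4$ over $E$, hence isomorphic to $\C(V\times\bP^2)$.

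For (iii), apply Lemma~\ref{lem.mats} to the function $h/t$ on $V\times Y$. It has a simple zero along $\Phi\times Y$, and its general fibers are birational to the $X(V,ch)$.
\end{proof}

The two variables in (ii) need not be $G$-invariant. This is what allows rationality without linearizability.

\section{Groups of even order}
\label{sec.even}

\subsection{Two conics}
\label{sect:conics}
Although $Y\times\bP^1\times\bP^1$ is rational, it has twisted forms that are not ruled.

Let $K$ be a finitely generated extension of $\C$, with elements $a,b_1,b_2\in K^\times$, where $a$ is not a square. Let $Q_i$ be the conic of the quaternion algebra $(a,b_i)$. Its function field is the subfield of $K(\sqrt a)(z_i)$ fixed by
\begin{equation}
\label{eqn.conic}
\sqrt a\mapsto-\sqrt a,\qquad z_i\mapsto b_i/z_i.
\end{equation}
We are interested in the following

\medskip
\noindent
{\bf Property (V):}
There is a valuation of $K$, trivial on $\C$, with residue field $\C$ and value group $\Gamma$, such that the values of $a,b_1,b_2$ are linearly independent in $\Gamma/2\Gamma$.

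\begin{prop}
\label{prop.conics}
If property $(\mathrm V)$ holds, then $Y_K\times Q_1\times Q_2$ is not ruled over $K$.
\end{prop}

\begin{proof}
Let $F$ be the function field. The extension $K'=K(\sqrt a,\sqrt{b_1},\sqrt{b_2})$ of $K$ has degree $8$ and is totally ramified, so the valuation extends uniquely to $K'$, with residue field $\C$. With $\zeta_i=z_i/\sqrt{b_i}$ we have
$$
F':=F\otimes_KK'=K'(Y)(\zeta_1,\zeta_2).
$$
The Galois group $A$ of $F'/F$ is generated by $\tau$, $\sigma_1$, $\sigma_2$, which change the signs of $\sqrt a$, $\sqrt{b_1}$, $\sqrt{b_2}$, respectively. They act by
$$
\tau(\zeta_i)=\zeta_i^{-1},\qquad \sigma_j(\zeta_i)=(-1)^{\delta_{ij}}\zeta_i.
$$
We regard $F'$ as the function field of the base change of $Y\times\bP^1\times\bP^1$ to $K'$. The special fiber of the constant model over the valuation ring of $K'$ defines an $A$-invariant valuation of $F'$, with
$$
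\kappa(F')=\C(Y)(\zeta_1,\zeta_2).
$$

Suppose that $F=E(u)$ is a ruling over $K$. Then $F'=E'(u)$, with $E'=EK'$, and $A$ preserves $E'$ and $u$. By \eqref{eqn.abh}, $\kappa(E')$ has transcendence degree $\le 4$ over $\C$. Lemma~\ref{lem.section} yields
$$
\C(Y)(\zeta_1,\zeta_2)=R(v),
$$
with $A$-stable $R$, and an $A$-invariant discrete valuation $\pi$, trivial on $R$, with residue field $R$. Invariance under $\tau$ gives $\pi(\zeta_i)=-\pi(\zeta_i)$. So $\zeta_i$ is a unit for $\pi$ and has a residue $r_i\in R^\times$. The residue map is $A$-equivariant, hence
$$
\sigma_j(r_i)=(-1)^{\delta_{ij}}r_i.
$$
Thus $\langle\sigma_1,\sigma_2\rangle$ acts faithfully on $R$, contradicting Lemma~\ref{lem.rank}.
\end{proof}

\subsection{Pointed rational curves}
\label{sect:m0n}
For an arbitrary group of even order, the conics will be supplied by the universal curve over $\mathcal M_{0,2n}$. Twists of this curve were used by Florence and Reichstein \cite{FR} to obstruct the rationality of forms of the moduli space.

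\begin{theo}
\label{thm.even}
Every finite group $G$ of even order has a faithful, stably linearizable action on a rational variety $X$, such that $X/\langle\tau\rangle$ is not ruled, for every involution $\tau\in G$. This action is neither linearizable nor coarsely linearizable.
\end{theo}

\begin{proof}
{\em Step 1.}
Let $\Omega$ be a free $G$-set of cardinality $2n\ge 6$. Let $M$ and $M^+$ be the moduli spaces of smooth rational curves with points marked by $\Omega$, respectively, by $\Omega\sqcup\{o\}$. Placing $o$ at infinity, we see that $M^+\sim_G\bP(\C^\Omega/\C)$, with faithful action. By the no-name lemma,
$$
V:=M^+\times M^+\times\A^1
$$
is linearizable; the action on the coordinate $w$ of $\A^1$ is trivial.

Put $L=\C(M\times M)$, and choose a transcendence basis $t_1,\dots,t_N$ of $L^G$. Let $d$ be a prime, larger than $N+1$ and than $[L:\C(t_1,\dots,t_N)]$. We define
$$
f=1+t_1^d+\dots+t_N^d,\qquad h=w^d-f,\qquad X=X(V,ch),
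$$
with $c\in\C^\times$ very general. The function $h$ is $G$-invariant and lies in $L(w)$, over which $\C(V)$ is purely transcendental of degree $2$. By Proposition~\ref{prop.fp}, $X$ is rational and the action is stably linearizable.

\medskip
\noindent
{\em Step 2.}
Fix an involution $\tau\in G$, and let $\{p_j,q_j\}$, $1\le j\le n$, be its orbits in $\Omega$. On a marked curve, take the coordinate $\xi$ with values $0$, $\infty$, $1$ at $p_1$, $q_1$, $o$. Then
$$
x_j=\xi(p_j),\qquad y_j=1/\xi(q_j),\qquad 2\le j\le n,
$$
are coordinates on $M^+$, and $\tau$ exchanges $x_j$ and $y_j$. Forgetting $o$ amounts to taking the quotient by rescalings of $\xi$. So $\C(M)$ is freely generated by
$$
b=x_2y_2\qquad\text{and}\qquad x_j/x_2,\ \ y_j/y_2,\quad 3\le j\le n,
$$
and $\C(M^+)=\C(M)(z)$, where $z=x_2$ satisfies $\tau(z)=b/z$.

We write $b_i$ and $z_i$, $i=1,2$, for these functions on the two factors. The field $L$ is freely generated by $b_1$, $b_2$, and by pairs of elements exchanged by $\tau$. Let $s$ be the difference of one pair. Passing to sums, and to differences divided by $s$, we find that
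$$
K_0:=L^\tau=\C(a,b_1,b_2,e_1,\dots,e_{N-3}),\qquad a=s^2,
$$
for suitable $e_i$. The lexicographic valuation in these variables shows that $K_0$ has property (V). By \eqref{eqn.conic},
$$
\C(V)^\tau=K_0(Q_1\times Q_2)(w).
$$

\medskip
\noindent
{\em Step 3.}
The polynomial $w^d-f$ is irreducible over $\C(t_1,\dots,t_N)$, and by the choice of $d$ it remains so over $L$. Thus $h$ has a simple zero along a prime divisor $\Phi$ on a model of $V/\langle\tau\rangle$, with
$$
\C(\Phi)=K(Q_1\times Q_2),\qquad K=K_0(f^{1/d}).
$$
Since $K/K_0$ is Galois of odd degree, its ramification indices are odd, and $K$ has property (V). Furthermore, $K$ is a finite extension of the function field of a smooth hypersurface of degree $d\ge N+2$ in $\bP^{N+1}$. So it is the function field of a non-uniruled variety. By (R2) and Proposition~\ref{prop.conics}, $\Phi\times Y$ is not ruled. By Proposition~\ref{prop.fp}(iii),
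$$
X/\langle\tau\rangle\sim X(V/\langle\tau\rangle,ch)
$$
is not ruled. A very general $c$ serves for all involutions at once.

\medskip
\noindent
{\em Step 4.}
The quotient of a linear action of a cyclic group is toric, hence rational. So the action on $X$ is not linearizable. Let $\epsilon$ be a variable, and twist $X$ by the $G$-torsor induced from the $\langle\tau\rangle$-torsor $\C(\sqrt\epsilon)/\C(\epsilon)$. The twist has function field $\C(X)(\sqrt\epsilon)^\tau$, on which the $\sqrt\epsilon$-adic valuation has residue field $\C(X)^\tau$. By (R3), the twist is not ruled over $\C(\epsilon)$.
\end{proof}

\section{Dimension 3}
\label{sec.three}

For cyclic groups of even order there are examples in dimension $3$. We need a variant of the threefolds of \cite{BCSS}, in which the square root of the discriminant defines a rational curve. As in \cite{BCSS}, nonrationality is detected by a Prym variety.

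Let $u\in\C(t)$ be a general rational function of degree $d\ge 3$, and put
$$
P(x,t)=x^3-3ux^2+3tx-ut.
$$
The discriminant of $P$ is $-108\,t\,(u^2-t)^2$, which equals $t$ modulo squares.

\begin{theo}
\label{thm.three}
Let $m$ be even, and let $\mu_m$ act on the threefold
$$
X\colon\quad y^2-s^mz^2=P(x,s^m)
$$
by scaling $s$. Then $X$ is rational, and the action is stably linearizable and not linearizable.
\end{theo}

We use the following facts; see \cite{Pr-conic} for a survey.
\begin{itemize}
\item[(a)] A conic over $\C(t,x)$ with nontrivial Brauer class $\alpha$ has a model that is a standard conic bundle over a smooth projective surface, which may be taken to dominate any given model of $\C(t,x)$. The discriminant curve $\Delta$ is nodal, and its components are the curves along which $\alpha$ ramifies. On the normalization of a component, the associated double cover $\widetilde\Delta\to\Delta$ is given by the residue of $\alpha$, and is branched exactly over the nodes of $\Delta$.
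\item[(b)] If the threefold is stably rational, then $\Delta$ is connected \cite{AM}. The intermediate Jacobian is then the Prym variety of $\widetilde\Delta\to\Delta$. If the threefold is rational, this is a product of Jacobians, as a principally polarized abelian variety \cite{CG}.
\item[(c)] If $\Delta$ is a union of two curves meeting in two points, then the Prym variety is the product of the Prym varieties obtained by identifying the two points on each of these curves \cite[Lemma 4.11]{Be}.
\item[(d)] If $\widetilde\Delta$ is irreducible, $p_a(\Delta)\ge 7$, and the Prym variety is a product of Jacobians, then $\Delta$ is hyperelliptic, trigonal, or obtained from a hyperelliptic curve by identifying two points \cite{Sh}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm.three}]
The equation $P=0$ can be written as
$$
\Big(\frac{x+\sqrt t}{x-\sqrt t}\Big)^3=\frac{u+\sqrt t}{u-\sqrt t}.
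$$
So $P$ is irreducible over $\C(t)$, with Galois group $\fS_3$. Let $C$ be the smooth projective model of $P=0$. The triple cover $t\colon C\to\bP^1$ is totally ramified over the $2d+1$ zeros of $u^2-t$, simply ramified over $0$ and $\infty$, and unramified elsewhere. Hence $C$ has genus $2d\ge 6$. Let $p$ and $q$ be the unramified points over $0$ and $\infty$.

Since $s^m$ is a square, $X$ is rational. By Theorem~\ref{thm.bcss}(i), $X\times\bP^2$ is equivariantly birational to $\A^1_s\times\bP^4$, so the action is stably linearizable. It remains to show that the quotient
$$
X'\colon\quad y^2-tz^2=P(x,t)
$$
is not rational. It is stably rational, again by Theorem~\ref{thm.bcss}(i).

We apply (a) to $\alpha=(t,P)$, on a surface on which $t$ is a morphism and $P=0$ is smooth. The horizontal components of $\Delta$ are $C$ and $x=\infty$, with residue $t$. The cover is branched at $p$ and $q$ on the first, and at two points on the second. There are no components over $t\ne 0,\infty$, where $t$ is locally a square.

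Over $\C((t))$, the cubic $P$ is the product of a linear factor $x'=x-x_1(t)$ and of a norm from $\C((\sqrt t))[x]$, so that $\alpha=(t,x')$. The residue of this class along a divisor over $t=0$ is the restriction of a monomial in $t$ and $x'$. If this restriction is nonconstant, then the divisorial valuation is monomial in $t$ and $x'$, and the residue is a coordinate on a rational curve. The same applies over $t=\infty$.

Thus every component of $\Delta$ meets the others in exactly two points. By (b), $\Delta$ is a cycle, formed by $C$ and a chain of rational curves joining $p$ to $q$. If $X'$ is rational, then by (b) and (c) the Prym variety of the curve $\overline C$, obtained from $C$ by identifying $p$ and $q$, is a product of Jacobians. Here the double cover is irreducible and $p_a(\overline C)\ge 7$. By the Castelnuovo--Severi inequality, $C$ is not hyperelliptic and $t$ is its only pencil of degree $3$. Since $t(p)\ne t(q)$, the curve $\overline C$ is not trigonal. This contradicts (d).
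\end{proof}

\section{Dimensions 4 and 5}
\label{sec.five}

We turn to cyclic groups of odd order. The orders $3$ and $5$ call for special constructions.

\subsection{Orders 3 and 5}
\label{sect:35}

\begin{lemm}
\label{lem.pencils}
For $m=3,5$ there is a function $h\in\C(x,y,w^m)$, such that
\begin{itemize}
\item $\C(x,y,w)$ is purely transcendental over $\C(h)$,
\item the restriction $h_0$ of $h$ to the plane $w=0$ is defined, and has a simple zero along a curve of genus $1$.
\end{itemize}
\end{lemm}

\begin{proof}
Let $\zeta$ be a primitive $m$th root of unity. For $m=3$ we take
$$
h=\frac{w^3-1-xy(x+y)}{xy}.
$$
Then $h_0$ vanishes on the smooth cubic curve $xy(x+y)+1=0$. The generic fiber $w^3-1=xy(x+y+h)$ is a smooth cubic surface over $\C(h)$. It contains the skew lines $x=w-1=0$ and $y=w-\zeta=0$, so it is rational.

For $m=5$, let $\alpha\in\C$ satisfy $\alpha^2+\alpha=1$, and put
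$$
\beta=3-5\alpha,\qquad f=y^2+xy-x^3,\qquad g=xy+y-x^2.
$$
The pencil $f=\lambda g$ is Tate's normal form for elliptic curves with a point of order $5$. We take
$$
h=\frac{f-\beta w^5}{g-w^5}-1.
$$
Then $h_0=(f-g)/g$ vanishes on the smooth cubic curve $y^2-y=x^3-x^2$. With $\lambda=h+1$, the generic fiber is $f-\lambda g=(\beta-\lambda)w^5$. Its closure in $\bP(1,1,2,3)$, with coordinates $z,w,x,y$, is
$$
Z\colon\quad y^2+(1-\lambda)xyz-\lambda yz^3-x^3+\lambda x^2z^2=(\beta-\lambda)w^5z.
$$
This surface is smooth, since the curve $f=\lambda g$ is; so it is a del Pezzo surface of degree $1$ over $\C(\lambda)$.

The substitution
$$
x=\alpha s+s^2,\qquad y=\alpha^2s^2+s^3
$$
gives $g=s^5$ and $f=\beta s^5$. Setting $w=\zeta^is$ we get five exceptional curves $\ell_i\subset Z$, $i\in\Z/5$, defined over $\C(\lambda)$. They are cyclically permuted by $\mu_5$ and have a common point, at $s=0$. They lie on the divisor $g=w^5$, of class $-5K_Z$, hence $\sum_i\ell_i=-5K_Z$. Intersecting with $\ell_0$, we obtain $\ell_0\ell_1+\ell_0\ell_2=3$. After replacing $\zeta$ by $\zeta^2$, if necessary,
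$$
\ell_i\ell_{i+1}=2,\qquad \ell_i\ell_{i+2}=1.
$$
So the classes $r_i=\ell_i+K_Z$, $1\le i\le 4$, are the simple roots of a root system of type $\mathsf A_4$ in $K_Z^\perp$. The classes
$$
-K_Z+r_1+\dots+r_j,\qquad 1\le j\le 4,
$$
are exceptional, pairwise orthogonal, and Galois invariant. Contracting the corresponding curves we get a del Pezzo surface of degree $5$, which is rational over $\C(\lambda)$ \cite{SD}.
\end{proof}

\begin{prop}
\label{prop.35}
For $m=3,5$, the group $\mu_m$ has a stably linearizable, nonlinearizable action on a rational fivefold.
\end{prop}

\begin{proof}
Let $\mu_m$ act on $\A^3$ by scaling $w$, and put $X=X(\A^3,ch)$, with $h$ as in Lemma~\ref{lem.pencils} and $c$ very general. By Proposition~\ref{prop.fp}, $X$ is rational and the action is stably linearizable. The divisor $w=0$ is fixed pointwise and is birational to $X(\A^2,ch_0)$. The product of $Y$ and a curve of genus $1$ is not ruled, so this divisor is not ruled, by Proposition~\ref{prop.fp}(iii). We conclude by Lemma~\ref{lem.divisor}.
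\end{proof}

\subsection{Orders at least 7}
\label{sect:large}

\begin{prop}
\label{prop.large}
Let $r\in\{1,2\}$ be minimal such that $X=Y\times(\bP^1)^r$ is rational. For $m\ge 7$, the action of $\mu_m$ on $X$ by scaling the last factor is coarsely and stably linearizable, but not linearizable.
\end{prop}

The first two properties hold since twists of $\bP^1$ by linear actions are split and $Y\times\bP^2$ is rational. If $r=1$, then $Y$ is a fixed divisor, and Lemma~\ref{lem.divisor} applies. For the rest of this subsection we assume $r=2$, i.e., that
$$
D:=Y\times\bP^1
$$
is not rational. Then $D$ is not birational to $W\times\bP^2$ for any surface $W$, since $W$ would be unirational.

We use a quotient of the symbol invariant of \cite{KPT}, \cite{BnG}. The relevant class is $[1,0]+[-1,0]$, a torsion class studied in \cite{HKT}. We detect it with the cotangent terms of the $G$-signature formula. For nonzero $a,b\in\Z/m$, put
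$$
\phi(a,b)=\cot\frac{\pi a}{m}\,\cot\frac{\pi b}{m}-1,\qquad s_a=\frac1{\sin^2(\pi a/m)},
$$
and let $\Lambda\subset\R$ be the subgroup generated by the $s_a$, for $a\in(\Z/m)^\times$. We have
\begin{align}
\phi(a,b)&=\phi(a,b-a)+\phi(a-b,b),\qquad a\ne b,\label{eqn.blowup}\\
\phi(a,-a)&=-s_a,\qquad \phi(a,a)=s_a-2.\label{eqn.special}
\end{align}

Let $\mu_m$ act faithfully on a smooth projective fivefold $V$. We call a component $F$ of the fixed locus, of codimension $c$, \emph{distinguished} if $F\times\bP^{c-1}\sim D$; this forces $c\le 2$. We put $\phi(F)=\phi(a,b)$ if the normal bundle of $F$ has weights $a,b$, and $\phi(F)=\phi(a,a)$ if it has the single weight $a$. Define
$$
I(V):=\sum_{F\text{ distinguished}}\phi(F)\in\R/\Lambda.
$$

\begin{lemm}
\label{lem.invariant}
The class $I(V)$ is an equivariant birational invariant.
\end{lemm}

\begin{proof}
By equivariant weak factorization \cite[Thm.\ 0.3.1]{AKMW}, it suffices to consider the blowup of a smooth invariant center $Z$ of dimension $\le 3$. A fixed component not contained in $Z$ is replaced by its strict transform, which makes the same contribution. Each of the other fixed components of the blowup is a projective bundle over a component $W$ of the fixed locus of $Z$. It is distinguished if and only if
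$$
W\times\bP^{4-\dim W}\sim D.
$$
When $W$ is a fixed component of $V$, this is also the condition for $W$ to be distinguished. So only those $W$ that satisfy this condition affect the sum. They have dimension $3$, and thus are components of $Z$, fixed pointwise.

Let $a,b$ be the normal weights along such a $W$; they generate $\Z/m$. There are three cases:
\begin{itemize}
\item If $a,b$ are nonzero and distinct, then $W$ is replaced by two copies of $W$, with weights $(a,b-a)$ and $(a-b,b)$. We apply \eqref{eqn.blowup}.
\item If $a=b$, then $W$ is replaced by a distinguished divisor of weight $a$, with the same contribution.
\item If one weight is zero, say $b=0$, then $W$ lies in a fixed divisor and $a$ is a unit. There is one new component, with weights $(a,-a)$. Its contribution lies in $\Lambda$, by \eqref{eqn.special}. \qedhere
\end{itemize}
\end{proof}

\begin{lemm}
\label{lem.four}
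For $m\ge 7$ we have $4\notin\Lambda$.
\end{lemm}

\begin{proof}
Let $a$ and $b$ range over $(\Z/m)^\times/\{\pm1\}$, and put $\sigma=\sum_as_a$. The classical identity $\sum_{j=1}^{m-1}s_j=(m^2-1)/3$ gives
$$
\sigma\le \frac{m^2-1}{6}<\frac{2m^2}{\pi^2}<2s_1.
$$
So the matrix $(s_{ab^{-1}})$ is strictly diagonally dominant, hence invertible. Suppose that $\sum_an_as_a=4$, with $n_a\in\Z$. Applying the Galois group of $\Q(e^{2\pi i/m})$, we get
$$
\sum_an_as_{ab^{-1}}=4,\qquad\text{for all } b.
$$
The only solution of this system is $n_a=4/\sigma$, for all $a$. This is not an integer, because $\sigma\ge s_1>4$ for $m\ge 7$.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{prop.large}]
The fixed locus in $X=D\times\bP^1$ consists of two copies of $D$, with weights $\pm1$. By \eqref{eqn.special} and Lemma~\ref{lem.four},
$$
I(X)=-4\ne 0\in\R/\Lambda.
$$
A linear action on $\bP^5$ has no distinguished components, since $D$ is not rational. By Lemma~\ref{lem.invariant}, the action on $X$ is not linearizable.
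\end{proof}

\subsection{Conclusion}

\begin{theo}
\label{thm.main}
Let $G$ be a nontrivial finite group, abelian or of even order. Then $G$ has a faithful action on a rational variety $X$ that is stably linearizable and not linearizable. If $G$ is cyclic, one may take $\dim X\le 5$.
\end{theo}

\begin{proof}
Groups of even order are covered by Theorem~\ref{thm.even}, and noncyclic abelian groups by Proposition~\ref{prop.noncyclic}. For a cyclic group of order $m$ we apply Theorem~\ref{thm.three} if $m$ is even, Proposition~\ref{prop.35} if $m=3$ or $5$, and Proposition~\ref{prop.large} otherwise.
\end{proof}

\end{document}
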